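# Fuzzy Regression Discontinuity Design with Many Thresholds: Non-parametric Identification and Optimal Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a fuzzy regression discontinuity design with many cutoffs, the compliers at each cutoff leave many different treatments, so one jump in outcomes mixes many causal effects. Bertanha (2020) showed that finitely many cutoffs identify these effects only under a parametric restriction, and conjectured that rich variation in cutoffs and doses would remove the restriction. This paper proves the conjecture, with no rank or completeness condition. Absent defiers, the squared identification errors of all complier effects, weighted by complier shares, sum to at most a constant that does not depend on the number of cutoffs. Dense cutoff-dose values with positive take-up identify the entire treatment effect function. With $n$ observations, $K\le\sqrt n$ cutoffs, smoothness $s\geq 2$ and unknown compliance, the minimax rate for average treatment effects is $n^{-s/(2s+2)}+K^{-s/2}$, so root-$n$ is not attainable in general. With enough smoothness, series two-stage least squares gives valid confidence intervals regardless of the compliance pattern, and converges at root-$n$ when complier flows are well mixed.

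## 1 Introduction

Many applications of regression discontinuity design (RDD) have hundreds of cutoffs that give access to different treatments. Examples include admission to high schools in Romania (Pop-Eleches and Urquiola, 2013) and to degree programs in Chile (Hastings, Neilson and Zimmerman, 2013). Such designs are typically fuzzy, because people need not take the treatment for which they become eligible.

Consider school admissions. A student whose score crosses the cutoff $c_j$ gains access to a school of quality $d_j$. Those who accept would otherwise have attended many different schools. The jump in average outcomes at $c_j$ is therefore a mixture of the effects of moving from each of those schools to school $j$. With $K$ cutoffs there are $K$ jumps and up to $K^2$ effects.

Bertanha (2020) formalizes this problem. In the sharp case he obtains non-parametric identification and root-$n$ inference for average treatment effects (ATE). In the fuzzy case with fixed $K$, his Theorem 4 shows that identification requires a finite-dimensional model, and his estimator also needs a rank condition on the first stage. He conjectures that large variation in cutoffs and doses restores non-parametric identification, and leaves the case of large $K$ open.

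This paper proves the conjecture. The key is that compliers are conserved. If nobody defies eligibility, people reach a school only at its own cutoff, and those who leave it at later cutoffs must have been there before. An error in the treatment effect function that leaves every jump unchanged must then lose variance at each cutoff, and it has only a bounded amount of variance to lose. This yields identification without any condition on where compliers come from (Theorems 1 and 2). A separate argument covers data made of many small sub-populations (Theorem 3).

The paper then determines the statistical cost of fuzziness. Theorem 4 attains the identification bound from a sample, for any schedule of doses. Theorem 5 gives the exact minimax rates for the treatment effect function and for ATEs. Theorem 6 justifies series two-stage least squares (2SLS) with conventional standard errors.

Earlier work on RDD with multivalued treatments uses additional information. Kirkeboen, Leuven and Mogstad (2016) observe next-best alternatives. Caetano, Caetano and Escanciano (2023) use covariates and a rank condition. Dong, Lee and Gou (2023) and Xie (2024) impose rank or shape restrictions. Cattaneo, Keele, Titiunik and Vazquez-Bare (2021) extrapolate the effect of a binary treatment across cutoffs.

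The model is also a non-parametric instrumental variables problem. That literature usually assumes completeness (Newey and Powell, 2003), which is not testable in general (Canay, Santos and Shaikh, 2013). Closest to this paper, van der Laan, Kallus and Bibaut (2025) allow identification to emerge as the number of discrete instruments grows, under approximation conditions on the first-stage operator. Here identification and the degree of ill-posedness are derived from no-defiance.

Some tools are borrowed. The quadratic identity behind Lemma A.1 is familiar from Markov chains and averaging dynamics (Touri and Nedić, 2014). Lemma A.2 is in the spirit of Doob's upcrossing inequality and the decomposition-separation theorem (Blackwell, 1945; Sonin, 2008). The weights in Theorem 5 follow the minimax balancing idea of Donoho (1994) and Hirshberg and Wager (2021).

Section 2 states the model. Section 3 treats identification, Section 4 treats estimation and inference, and Section 5 gives examples that delimit the results. All proofs are in Appendix A.

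## 2 Setup

The forcing variable $X$ has a positive density on $[0,1]$. The cutoffs $0=c_0<c_1<\dots<c_K<c_{K+1}=1$ define segments $I_j=[c_j,c_{j+1})$, the last of which is closed. An individual with $X\in I_j$ is eligible for dose $d_j$. The doses $d_0,\dots,d_K$ are distinct points of a compact set $\mathcal D\subseteq[0,1]$, and $\mathcal D=[0,1]$ except in Theorem 3.

An individual's compliance type is $U=(U_0,\dots,U_K)$, where $U_j\in\{d_0,\dots,d_K\}$ is the dose she receives if $X\in I_j$. Potential outcomes are $Y(d)$. The researcher knows the schedule and observes $n$ iid copies of $(Y,X,D)$, where $D=U_j$ on $\{X\in I_j\}$ and $Y=Y(D)$. Write $p_u(x)=\mathbb P[U=u\mid X=x]$. The first assumption is Bertanha's fuzzy model.

**Assumption 1.**

(a) There are no defiers: $U_j\in\{U_{j-1},d_j\}$ for $j=1,\dots,K$.

(b) The functions $p_u(x)$ and $\mathbb E[Y(d)\mid X=x,U=u]$ are continuous in $x$.

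(c) There is a function $\beta(x,d,d')=\beta(x,d_0,d')-\beta(x,d_0,d)$ such that
$$\mathbb E[Y(d')-Y(d)\mid X=x,U=u]=\beta(x,d,d')$$
for every ever-complier type, that is, every non-constant $u$.

Part (c) allows selection on the level of outcomes, but not on gains. Since $K$ grows, regularity must be uniform in $K$.

**Assumption 2.** For a constant $L\ge2$:

(a) $|Y(d)|\le1$, $|\beta|\le2$, and $\beta$ is $L$-Lipschitz in $x$;

(b) $\sum_u|p_u(x)-p_u(x')|\le L|x-x'|$;

(c) $\beta$ is $L$-Lipschitz in $d$ and in $d'$.

Part (b) holds, for instance, if types are determined by tastes whose distribution is Lipschitz in the score in total variation.

Define the *complier flows* and the *take-up rate* at cutoff $j$ by
$$\omega_{j,l}=\mathbb P[U_{j-1}=d_l,\ U_j=d_j\mid X=c_j]\quad(l\ne j),\qquad \pi_j=\mathbb P[U_j=d_j\mid X=c_j].$$
Both are identified: $\omega_{j,l}$ is the drop in $\mathbb P[D=d_l\mid X=x]$ at $c_j$, and $\pi_j$ is the right limit of $\mathbb P[D=d_j\mid X=x]$ there.

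If $g(x,d)$ is continuous in $x$, no-defiance implies that $F_g(x)=\mathbb E[g(X,D)\mid X=x]$ jumps at $c_j$ by
$$J_jg=\sum_{l\ne j}\omega_{j,l}\,[g(c_j,d_j)-g(c_j,d_l)].$$

Let $R(x,d)=\mathbb E[Y(U_0)+\beta(x,U_0,d)\mid X=x]$. Every type satisfies $\mathbb E[Y-Y(U_0)\mid X,U]=\beta(X,U_0,D)$. Hence
$$\beta(x,d,d')=R(x,d')-R(x,d),\qquad \mathbb E[Y-R(X,D)\mid X]=0. \tag{1}$$
In particular, the jump of $\mathbb E[Y\mid X=x]$ at $c_j$ is $\sum_l\omega_{j,l}\beta(c_j,d_l,d_j)$.

Two models are *observationally equivalent* if they generate the same distribution of $(Y,X,D)$.

## 3 Identification

### 3.1 One Population with Many Cutoffs

Measure the error of a candidate $\tilde\beta$ on all the treatment changes that compliers make:
$$Q(\tilde\beta)=\sum_{j=1}^K\sum_{l\ne j}\omega_{j,l}\,\big[\tilde\beta(c_j,d_l,d_j)-\beta(c_j,d_l,d_j)\big]^2 .$$
The total weight $\Lambda=\sum_{j,l}\omega_{j,l}$ is the sum of the complier shares at all cutoffs.

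**Theorem 1.** *Suppose two observationally equivalent models, with treatment effect functions $\beta$ and $\tilde\beta$, satisfy Assumptions 1 and 2(a)–(b). Then, for every $K$ and every schedule,*
$$Q(\tilde\beta)\le 16+32L .$$

Thus the $K$ jumps determine the up to $K^2$ complier effects with root mean squared error $O(\Lambda^{-1/2})$. Nothing is assumed about the pattern of flows or about smoothness in the dose, so the doses may be mere labels of unordered programs. The result is consistent with Bertanha's impossibility theorem. Exact identification can fail at every fixed $K$, but the ambiguity vanishes as $\Lambda\to\infty$.

Suppose, for example, that $\omega_{j,j-1}\ge\kappa>0$ and Assumption 2(c) holds. Then the squared errors at the triples $(c_j,d_{j-1},d_j)$ sum to at most $(16+32L)/\kappa$, so $\beta$ is identified in the limit wherever these triples accumulate. This is the fuzzy counterpart of Bertanha's Lemma 2.

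The next theorem also covers dose changes that nobody makes, and it places no condition on the origins of compliers.

**Theorem 2.** *Suppose two observationally equivalent models satisfy Assumptions 1 and 2. Let $\mathcal R\subseteq[0,1]^2$ be a closed rectangle of positive area. Suppose every closed square of side $\eta$ in $\mathcal R$ contains a point $(c_j,d_j)$ with $\pi_j\ge\kappa>0$. Then*
$$|\tilde\beta(x,d,d')-\beta(x,d,d')|\le C\,\eta^{1/3}/\kappa\qquad\text{whenever }(x,d),(x,d')\in\mathcal R,$$
*where $C$ depends only on $L$ and $\mathcal R$.*

As cutoff-dose values become dense in $\mathcal R$, the function $\beta$ is identified there, and so is every ATE supported there. The conditions on take-up and density involve only observable quantities.

The intuition is as follows. Suppose the error varied with the dose. It would then take more than $1/\kappa$ separated values, and dense cutoffs would send a share $\kappa$ of the population to each of these values again and again. The population cannot occupy all of them at once, so people must keep moving between them. Theorem 1 allows only a bounded amount of such movement.

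### 3.2 Many Sub-populations

Data may instead consist of many towns or years with a few cutoffs each. Following Bertanha's pooling assumption, let all sub-populations share the same $\beta$, and leave their baseline outcomes unrestricted. The usual first stage at a cutoff is the jump in $\mathbb E[D\mid X]$, namely $\sum_l\omega_{j,l}(d_j-d_l)$.

**Theorem 3.** *Suppose two pooled models satisfy Assumptions 1, 2(a) and 2(c) and are observationally equivalent in every sub-population. Fix $x$ and a non-empty set $\mathcal D_0\subseteq\mathcal D$. Suppose that, for each $d\in\mathcal D\setminus\mathcal D_0$, some sub-population has a cutoff with $|c_j-x|\le\eta$, $|d_j-d|\le\eta$ and first stage at least $\kappa>0$. Then*
$$\sup_{d,d'\in\mathcal D}|\tilde\beta(x,d,d')-\beta(x,d,d')|\le 2L\,\mathrm{diam}(\mathcal D_0)+24L\eta/\kappa .$$

The leading case is $\mathcal D=\{0\}\cup[\underline d,1]$ and $\mathcal D_0=\{0\}$, where zero means no treatment. Dense cutoffs with an ordinary first stage then identify all of $\beta$.

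## 4 Estimation and Inference

This section returns to one population. Let $\|\cdot\|_{C^s}$ be the Hölder norm of order $s$ on $[0,1]^2$, with Lipschitz derivatives of order $s-1$ when $s$ is an integer. Let $\mathcal F=\{g:\|g\|_{C^s}\le L\}$.

**Assumption 3.**

(a) The density of $X$ lies in $[1/L,L]$, and every segment has length in $[1/(LK),L/K]$.

(b) $R\in\mathcal F$ for some $s\ge2$, and $K\le\sqrt n$.

Bertanha's theory for the sharp case also requires $K$ to grow more slowly than $\sqrt n$. Write $A_jv=\mathbb E[v\mid X\in I_j]$. Let $\hat A_jv$ be the corresponding sample mean, set to zero if the segment is empty. A function $g$ stands for the variable $g(X,D)$. Any estimator $\hat R$ defines $\hat\beta$ through (1).

### 4.1 Effects on Compliers

Use functions of the dose of eligibility as instruments:
$$\hat R\in\arg\min_{g\in\mathcal F}\ \sup_{\psi\in\mathcal F}\Big|\sum_{j=1}^K\psi(c_j,d_j)(\hat A_j-\hat A_{j-1})(Y-g)\Big| .$$

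**Theorem 4.** *Under Assumptions 1–3, $\mathbb E\,Q(\hat\beta)\le C$, where $C$ depends only on $L$ and $s$.*

The mean squared error over complier effects is therefore $O(1/\Lambda)$, whatever the doses and the compliance behavior. Example 1 below shows that this order cannot be improved in general, even with infinite data.

### 4.2 Minimax Rates

A counterfactual policy is a continuous density $f^*$ for $(x,d,d')$ on $[0,1]^3$. Its ATE is $\mu=\int\beta f^*=\mu(R)$, where
$$\mu(g)=\iint g\,\nu,\qquad \nu(x,d)=\int f^*(x,t,d)\,dt-\int f^*(x,d,t)\,dt .$$
Assume that $\nu$ is not identically zero. Note that $\int\nu(x,d)\,dd=0$ for every $x$.

**Assumption 4.**

(a) $\pi_j\ge\kappa>0$ for $j=1,\dots,K$.

(b) For some $\tau\ge1$ and every $T$, any $T$ consecutive doses among $d_1,\dots,d_K$ meet every closed subinterval of $[0,1]$ of length $\tau/T$.

Call a schedule *separated* if also $|d_i-d_j|\ge1/(\tau|i-j|)$ for $i\neq j$. The fractional parts of $j\sqrt2$ satisfy both conditions with a constant $\tau$. Independent uniform doses satisfy (b) with $\tau=8\log K$, with probability tending to one.

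**Theorem 5.** *Fix a schedule, and let $\mathcal P$ be the class of models satisfying Assumptions 1–4 with constants $(L,s,\kappa,\tau)$. Then*
$$\inf_{\hat\beta}\sup_{\mathcal P}\mathbb E\|\hat\beta-\beta\|_\infty\le C\Big[\Big(\frac{\log n}{n}\Big)^{\frac{s}{2s+3}}+K^{-s/2}\Big],$$
$$\inf_{\hat\mu}\sup_{\mathcal P}\mathbb E|\hat\mu-\mu|\le C\Big[n^{-\frac{s}{2s+2}}+K^{-s/2}\Big].$$
*If $\kappa\le1/4$ and the schedule is separated, both inequalities hold in reverse for large $K$, with a constant $c>0$ in place of $C$. The constants depend only on $(L,s,\kappa,\tau,f^*)$.*

Regression on two exogenous variables has exponent $s/(2s+2)$ (Stone, 1982). For the function $\beta$, unknown compliance thus costs exactly one extra dimension. For the ATE it costs the root-$n$ rate, even though in the least favorable models at least a quarter of the population complies at every cutoff. In those models one group takes low doses and another takes high doses, and the two groups meet only in a narrow band of doses.

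The upper bounds come from repeating one correction step. Take a linear functional $\xi$, a preliminary estimate $\tilde R\in\mathcal F$, a set $\mathcal A$ of instruments $\alpha(X)$, and two unused parts of the sample with means $P'$ and $P''$. Compute
$$\hat\alpha\in\arg\min_{\alpha\in\mathcal A}\sup_{g\in\mathcal F}\big|\xi(g)-P'[\alpha g]\big|,\qquad \hat\xi=\xi(\tilde R)+P''[\hat\alpha\,(Y-\tilde R)]. \tag{2}$$
Five rounds applied to point evaluations estimate $R$, and a sixth round estimates $\mu$. The procedure uses no knowledge of the flows.

### 4.3 Two-Stage Least Squares

Given a bandwidth $h$, group consecutive segments into *strips* of length between $h$ and $3h$. Split the dose range into $\lceil1/h\rceil$ equal bins. Let $\mathcal G$ be the space of continuous functions that are polynomials of degree at most $\lceil s\rceil$ in each variable on every strip-bin rectangle.

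Run 2SLS of $Y$ on a basis of $\mathcal G$ evaluated at $(X,D)$, with the segment dummies as instruments. Call the fitted function $\hat R$ and set $\hat\mu=\mu(\hat R)$. This estimator has the form $n^{-1}\sum_i\hat\alpha(X_i)Y_i$, and its usual robust variance estimator is
$$\hat V=n^{-2}\sum_i\hat\alpha(X_i)^2\,[Y_i-\hat R(X_i,D_i)]^2 .$$

Define
$$\mathcal E_j(g)=\sum_{l\neq j}\omega_{j,l}[g(c_j,d_j)-g(c_j,d_l)]^2 .$$
Say that flows are *well mixed* if there is a fixed $\gamma>0$ such that, for all $g\in\mathcal G$ with $\int g(x,d)\,dd\equiv0$,
$$\frac1K\sum_{j=1}^K\mathcal E_j(g)\ge\gamma\|g\|_2^2,\qquad \frac1K\sum_{j=1}^Kg(c_j,d_j)^2\le\gamma^{-1}\|g\|_2^2, \tag{3}$$
where $\|\cdot\|_2$ is the norm of $L^2([0,1]^2)$.

**Theorem 6.** *Consider any sequence of models satisfying Assumptions 1–4, with $(L,s,\kappa)$ fixed and $\tau$ allowed to vary. Suppose $\mathrm{Var}(Y-R(X,D)\mid X)$ is bounded away from zero, and*
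$$nh^{2s}\to0,\qquad Kh^2/\tau\to\infty,\qquad \tau^2K^2/(nh^3)\to0 .$$

*(a) Then $(\hat\mu-\mu)/\hat V^{1/2}\overset{d}{\to}N(0,1)$ and $\hat V=O_P(\tau^2/(nh^2))$.*

*(b) Moreover, $\hat V=O_P(1/n)$ if flows are well mixed, or if the design is sharp and $\tau$ is bounded.*

*(c) If doses are independent and uniform, $\tau=8\log K$, and $\omega_{j,j-1}$ is bounded away from zero for $j\geq2$, then flows are well mixed with probability tending to one.*

The rate conditions are compatible when $s>7/2$ and $\tau=O(\log K)$. For $s=5$ they allow $K=n^\vartheta$ with $1/5<\vartheta<7/20$.

Since the sequence of models is arbitrary, the usual confidence interval is valid uniformly over compliance behaviors. The researcher does not need to know whether flows are well mixed. The condition on flows in (c) is automatic if $\kappa>1/2$, because $\omega_{j,j-1}\ge2\kappa-1-L^2/K$.

## 5 Examples

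The first two examples and the lower bounds share one construction. Let $H$ be an unobserved fair $\{0,1\}$ coin, with $(H,U)$ independent of $X$. Given functions $\phi$ with values in $[0,1]$ and $\theta$ with values in $[-1,1]$, let $Y(d)\in\{-1,1\}$ satisfy
$$\mathbb E[Y(d)\mid X,H,U]=\theta(X)[\phi(d)-H]. \tag{4}$$
Then $R(x,d)=\theta(x)[\phi(d)-1/2]$, and
$$\mathbb E[Y\mid X,D]=\theta(X)\big\{\phi(D)-\mathbb P[H=1\mid X,D]\big\}. \tag{5}$$
If (5) vanishes, the model is observationally equivalent to the one with $\theta=0$.

**Example 1 (the order in Theorem 1 is sharp).** Let cutoffs be equally spaced. Let doses alternate between $[0,1/3]$ and $[2/3,1]$, except that $d_K=1/2$. Everyone starts at $d_0$. Group $H=0$ moves at each low dose, group $H=1$ moves at each high dose, and everyone moves at $c_K$.

Take a smooth $\phi$ equal to $0$ on $[0,1/3]$, to $1/2$ at $1/2$, and to $1$ on $[2/3,1]$. Take a smooth $\theta$ equal to $0$ on $[0,1/4]$ and to a small $\theta_0>0$ on $[1/2,1]$. For large $K$, (5) vanishes and $\Lambda\ge K/2$, while $Q(0)=\theta_0^2/4$.

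**Example 2 (no-defiance cannot be dropped).** Let the set of doses be symmetric about $1/2$. Independently across segments, let $U_j=d_j$ with probability $d_j$ if $H=1$, and with probability $1-d_j$ if $H=0$. Otherwise let $U_j=1-d_j$.

Take-up is at least $1/2$, and $\mathbb P[H=1\mid X,D]=D$. With $\phi(d)=d$ and constant $\theta$, even the slope in $\beta=\theta(d'-d)$ is unidentified, however dense the schedule is.

**Example 3 (pooling needs a separate theorem).** Give each sub-population two cutoffs $c_1<1/2<c_2$, with $d_2=(d_0+d_1)/2$. Everyone starts at $d_0$, half of the population moves at $c_1$, and everyone moves at $c_2$. Let $Y(d)\in\{-1,1\}$ have conditional mean $\theta(X)(d-U_1)$, with $\theta=0$ on $[0,1/2]$.

Then $\mathbb E[Y\mid X,D]=0$ for every such $\theta$, although take-up is at least $1/2$ and the points $(c_2,d_2)$ may fill a rectangle. So take-up cannot replace the first stage in Theorem 3.

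## 6 Conclusion

Fuzzy RDD with many thresholds does not require a parametric treatment effect function. No-defiance, together with observable conditions on the schedule and the first stage, identifies that function. The cost of fuzziness is a slower worst-case rate, which this paper determines exactly. Series 2SLS remains valid across compliance behaviors, and it recovers root-$n$ when flows are well mixed.

The analysis keeps Bertanha's assumption that ever-compliers share one treatment effect function. Theorems 5 and 6 concern one population in which doses cover their range at every score. Optimal rates for pooled data and the efficiency bound remain open.

## Appendix A: Proofs

The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on $n$, $K$, $h$ or the compliance behavior. For a closed interval $I=[a,b]$, the sum $\sum_I$ runs over the cutoffs in $(a,b]$.

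Suppose $|g|\le M$ and $g$ is $\ell$-Lipschitz in $x$. On segment $I_j$ we have $F_g(x)=\sum_up_u(x)g(x,u_j)$. By Assumption 2(b), $F_g$ is $(\ell+LM)$-Lipschitz on each segment. Since $A_jg$ is an average of $F_g$ over $I_j$,
$$|J_jg-(A_jg-A_{j-1}g)|\le(\ell+LM)(|I_{j-1}|+|I_j|). \tag{A.1}$$

### A.1 Proof of Theorem 1

**Lemma A.1.** *Let $|g|\le M$ on $I\times\mathcal D$, and let $g$ be $\ell$-Lipschitz in $x$ there. Then*
$$\sum_I\mathcal E_j(g)\le2\sum_Ig(c_j,d_j)J_jg+M^2+(2M\ell+LM^2)|I| .$$

*Proof.* The identity $a^2-b^2=2a(a-b)-(a-b)^2$ gives
$$J_j(g^2)=2g(c_j,d_j)J_jg-\mathcal E_j(g).$$
The function $F_{g^2}$ is right-continuous, takes values in $[0,M^2]$, and is $(2M\ell+LM^2)$-Lipschitz on each segment. Its jumps $J_j(g^2)$ over $I$ therefore sum to at least $-M^2-(2M\ell+LM^2)|I|$. ∎

For two observationally equivalent models, set
$$g(x,d)=\tilde\beta(x,d_0,d)-\beta(x,d_0,d). \tag{A.2}$$
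The models have the same flows and the same jumps in $\mathbb E[Y\mid X]$, so $J_jg=0$ for all $j$. Also $Q(\tilde\beta)=\sum_j\mathcal E_j(g)$. Apply Lemma A.1 with $I=[0,1]$, $M=4$ and $\ell=2L$. □

### A.2 Proof of Theorem 2

**Lemma A.2.** *Let $g$ be as in Lemma A.1, $q=\lceil2/\kappa\rceil$ and $0<w\le M$. Let $t_1,\dots,t_q$ be at mutual distance at least $4w$. Suppose $I$ contains $N$ disjoint closed intervals, each of which contains, for every $a\le q$, a cutoff with $\pi_j\ge\kappa$ and $|g(c_j,d_j)-t_a|\le w$. Then, with $C$ depending only on $L$,*
$$Nw^2\le CM\Big(\sum_I|J_jg|+M+\ell|I|\Big).$$

*Proof.* Fix a smooth $\chi$ with values in $[0,1]$ that equals one on $[-1,1]$ and vanishes outside $(-2,2)$. Put $\chi_a(t)=\chi((t-t_a)/w)$. At most one $\chi_a$ is non-zero at any point, so
$$\sum_a\chi_a\le1,\qquad \sum_a|\chi_a'|\le C/w,\qquad \sum_a|\chi_a''|\le C/w^2 .$$
Let $F_a=F_{\chi_a\circ g}$, and let $\mathcal V$ be the sum over $a$ of the total variations of $F_a$ on $I$.

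At the left endpoint of each of the $N$ intervals, $\sum_aF_a\le1$. Within that interval, every $F_a$ reaches at least $\kappa$. The interval therefore contributes at least $q\kappa-1\ge1$ to $\mathcal V$. Hence $\mathcal V\ge N$.

For an upper bound, the variation between cutoffs contributes at most $(L+C\ell/w)|I|$. At a cutoff, Taylor's formula around $g(c_j,d_j)$, with integral remainder, gives
$$\sum_a|J_j(\chi_a\circ g)|\le\frac Cw|J_jg|+\frac C{w^2}\mathcal E_j(g).$$
Sum over $j$, apply Lemma A.1, and use $w\le M$ and $|I|\le1$. ∎

Take $g$ from (A.2). It is $2L$-Lipschitz in each argument. Let $\delta=|g(x,d')-g(x,d)|\le4$, suppose $\delta>0$, and put $w=\delta/(4q)$. By the intermediate value theorem, there are doses $y_1,\dots,y_q$ between $d$ and $d'$ such that the values $t_a=g(x,y_a)$ are spaced $4w$ apart.

Let $r$ be the smaller of $w/(4L)$ and the width of $\mathcal R$. Then $r\ge cw$ and $r\le|d-d'|$. Choose an interval $I\ni x$ of length $r$ within the score range of $\mathcal R$.

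Suppose $\eta\le r/2$. Then $I$ contains $N\ge r/(4\eta)$ disjoint closed intervals of length $\eta$. For every $a$, each of them contains a cutoff with $\pi_j\ge\kappa$ and $|d_j-y_a|\le\eta$. At such a cutoff,
$$|g(c_j,d_j)-t_a|\le2L(r+\eta)\le w .$$
Since $J_jg=0$, Lemma A.2 gives $rw^2\le C\eta$. The same inequality is immediate if $\eta>r/2$. Thus $w^3\le C\eta$, and $\delta=4qw\le C\eta^{1/3}/\kappa$. □

### A.3 Proof of Theorem 3

Define $g$ as in (A.2), with one reference dose for all sub-populations. Then $J_jg=0$ at every cutoff. The claim is trivial if $\eta>\kappa/2$, so suppose $\eta\le\kappa/2$.

Take $\varepsilon>12L\eta/\kappa$, and let $d^*$ maximize $g(x,d)-\varepsilon d$ over $\mathcal D$. If $d^*\notin\mathcal D_0$, the cutoff that the hypothesis provides for $d^*$ satisfies
$$0=J_jg\ge\sum_l\omega_{j,l}[g(x,d^*)-g(x,d_l)]-6L\eta\ge\varepsilon\sum_l\omega_{j,l}(d^*-d_l)-6L\eta\ge\varepsilon(\kappa-\eta)-6L\eta>0 .$$
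This is a contradiction. Hence $d^*\in\mathcal D_0$, and $g(x,\cdot)\le\sup_{\mathcal D_0}g(x,\cdot)+\varepsilon$ on $\mathcal D$. The same argument applies to $-g$. The oscillation of $g(x,\cdot)$ is therefore at most $2L\,\mathrm{diam}(\mathcal D_0)+2\varepsilon$. Let $\varepsilon\downarrow12L\eta/\kappa$. □

### A.4 Proof of Theorem 4

Since $s\ge2$, every $g\in\mathcal F$ satisfies
$$g(x,d)=g(0,0)+\int_0^x\partial_xg(u,0)\,du+\int_0^d\partial_dg(0,v)\,dv+\int_0^x\!\!\int_0^d\partial_x\partial_dg .$$
So $g$ is an integral of the indicators $\iota_{u,v}=\mathbb I\{x\ge u,\ d\ge v\}$ against a fixed finite measure, with coefficients bounded by $CL$. Write $\|\cdot\|_{(k)}$ for the $L^k$ norm of a random variable. For any random finite signed measure $Z$, Minkowski's inequality gives
$$\Big\|\sup_{g\in\mathcal F}|Z(g)|\Big\|_{(k)}\le C\sup_{u,v}\|Z(\iota_{u,v})\|_{(k)} . \tag{A.3}$$

Let $\Delta$ be the supremum over $\psi,g\in\mathcal F$ of the absolute difference between the sum that defines $\hat R$ and the same sum with $A_j$ in place of $\hat A_j$. By (1), the sample criterion at $R$ is at most $\Delta$. The population criterion at $\hat R$ is therefore at most $2\Delta$.

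Put $g=R-\hat R$ and take $\psi=g/2\in\mathcal F$. Then
$$\Big|\sum_jg(c_j,d_j)(A_jg-A_{j-1}g)\Big|\le4\Delta .$$
The errors in (A.1) sum to at most a constant. Lemma A.1 thus yields $Q(\hat\beta)\le8\Delta+C$.

With probability at least $1-(K+1)e^{-cn/K}$, every segment contains at least $cn/K$ observations. Condition on segment memberships in this event. The segment means are then independent and unbiased. For fixed bounded $\psi$ and $g$, the difference in the definition of $\Delta$ has mean zero and variance at most $CK^2/n$. Applying the representation behind (A.3) to both $\psi$ and $g$ bounds the conditional mean of $\Delta$ by $CK/\sqrt n\le C$.

Outside the event, $Q(\hat\beta)\le CK$. This contributes at most a constant, because $n/K\ge K$. □

### A.5 Proof of Theorem 5

For a strip $S$, let $\|g\|_S$ be the supremum of $|g|$ on $S\times[0,1]$. Strips exist when $L/K\le h\le1$, and each contains of order $Kh$ segments.

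**Lemma A.3.** *For each $\lambda\ge1$ there is $C_0=C_0(L,\kappa,\lambda)$ with the following property. Suppose $h\le1$ and $Kh^2\ge C_0\tau$. If $g$ is Lipschitz in each argument on $S\times[0,1]$ with constant $\lambda\|g\|_S/h$, then*
$$\|g\|_S\le\frac{C_0\tau}{Kh^2}\sum_{I_j\subset S}|A_jg| . \tag{A.4}$$
*Moreover, with $\lambda$ chosen as a function of $s$, every $g\in C^s$ satisfies*
$$\|g\|_S\le\frac{C_0\tau}{Kh^2}\sum_{I_j\subset S}|A_jg|+h^s\|g\|_{C^s} . \tag{A.5}$$

*Proof.* Let $M=\|g\|_S>0$, and let $\Sigma$ denote the sum in (A.4). Choose $(x,d)\in S\times[0,1]$ with $|g(x,d)|\ge3M/4$. Put
$$q=\lceil2/\kappa\rceil,\qquad w=\frac{M}{16q},\qquad r=\frac{h}{32q\lambda} .$$
Take a closed interval $I\subset S$ of length $r$ that contains $x$. Moving both arguments by at most $r$ changes $g$ by at most $w$.

Suppose first that $|g(x,y)|\ge M/2$ for all $y$. Then $g$ has constant sign on $I\times[0,1]$, and $|g|\ge M/4$ there. The interval $I$ contains at least $cKh$ whole segments. So $\Sigma\ge cKhM$, which implies (A.4).

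Otherwise $g(x,\cdot)$ has oscillation at least $M/4$. There are then doses $y_1,\dots,y_q$ such that the values $t_a=g(x,y_a)$ are spaced $4w$ apart. By Assumption 4(b), every run of $\lceil\tau/r\rceil$ consecutive cutoffs in $I$ has a dose within $r$ of each $y_a$. If $C_0$ is large, $I$ contains $N\ge cKh^2/\tau$ disjoint such runs.

By (A.1), $\sum_I|J_jg|\le2\Sigma+CM$. Lemma A.2 now gives
$$cMKh^2/\tau\le C(\Sigma+M).$$
For large $C_0$ the last term is absorbed by the left side. This proves (A.4).

For (A.5), we may suppose $M\ge h^s\|g\|_{C^s}$. On any square of side $h$ in the closure of $S\times[0,1]$, a Taylor polynomial of $g$ is within $Ch^s\|g\|_{C^s}$ of $g$, and so is bounded by $CM$. Markov's inequality for polynomials bounds its gradient by $CM/h$. At the point of expansion, this gradient is that of $g$. So (A.4) applies. ∎

**Upper bounds.** We may assume that $n$ and $K$ exceed any fixed constant, since otherwise the zero estimator suffices. Split the sample into twelve parts of size $\lfloor n/12\rfloor$. Write $P$ for expectation over a new observation.

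*Step 1: population instruments.* Suppose a linear functional satisfies
$$|\xi(g)|\le b\sum_{j\in\mathcal J}|A_jg|+b'\|g\|_{C^s}\qquad\text{for all }g\in C^s .$$
Apply the Hahn–Banach theorem to the map $((A_jg)_{j\in\mathcal J},g)\mapsto\xi(g)$. It yields numbers $|a_j|\le b$ such that $|\xi(g)-\sum_{\mathcal J}a_jA_jg|\le b'\|g\|_{C^s}$.

Set $\alpha^*=a_j/\mathbb P[X\in I_j]$ on $I_j$ for $j\in\mathcal J$, and $\alpha^*=0$ elsewhere. By (A.5), the following sets $\mathcal A$ of instruments, all constant on segments, contain an $\alpha^*$ with
$$\sup_{g\in\mathcal F}|\xi(g)-P[\alpha^*g]|\le Ch^s .$$

- For $\xi(g)=g(z)$, take the instruments that vanish outside the strip containing $z$ and are bounded by $C/h^2$.
- For $\xi=\mu$, take the instruments bounded by $C/h$. This uses $|\mu(g)|\le Ch\sum_S\|g\|_S$.

*Step 2: one correction.* With $g=\tilde R-R\in2\mathcal F$, equations (1) and (2) give
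$$\hat\xi-\xi(R)=\{\xi(g)-P'[\hat\alpha g]\}+(P'-P)[\hat\alpha g]+(P''-P)[\hat\alpha(Y-\tilde R)] .$$
By the definition of $\hat\alpha$, the first term is at most
$$Ch^s+2\sup_{v\in\mathcal F}|(P'-P)[\alpha^*v]|$$
in absolute value. The second term is at most $\|\hat\alpha\|_\infty\sum_j|(P'-P)[g\,\mathbb I_{I_j}]|$, where the sum runs over the segments allowed by $\mathcal A$. Here $g$ is independent of $P'$. In the third term, $(\hat\alpha,\tilde R)$ is independent of $P''$.

For a fixed function $v$ and $k\ge2$, Bernstein's inequality gives
$$\|(P'-P)v\|_{(k)}\le C\big\{(kP[v^2]/n)^{1/2}+k\|v\|_\infty/n\big\}.$$
Apply it conditionally to each term, using (A.3) for the first. For a point evaluation, with $k=\log n$,
$$\|\hat\xi-\xi(R)\|_{(k)}\le C\Big\{h^s+\Big(\frac{k}{nh^3}\Big)^{1/2}+\frac1h\Big(\frac{kK}{n}\Big)^{1/2}\big\|\,\|g\|_\infty\big\|_{(k)}\Big\}. \tag{A.6}$$
For $\xi=\mu$, with $k=2$,
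$$\|\hat\mu-\mu\|_{(2)}\le C\Big\{h^s+\frac{1+\sqrt K\,\big\|\,\|g\|_\infty\big\|_{(2)}}{h\sqrt n}\Big\}. \tag{A.7}$$
The terms $k\|v\|_\infty/n$ are of no larger order, because $kK\le n$ and $h\ge 1/K$.

*Step 3: iteration.* Take
$$h=\max\{(\log n/n)^{1/(2s+3)},\ (C_0\tau/K)^{1/2}\}$$
and $\hat R_0=0$. Given $\hat R_t$, apply (2) with two new parts of the sample at every point of a grid of mesh $1/n$. Let $\hat R_{t+1}$ be an element of $\mathcal F$ closest to these estimates in the maximum norm over the grid.

Put $e_t=\|\,\|\hat R_t-R\|_\infty\|_{(k)}$ with $k=\log n$. A maximum over $(n+1)^2$ points multiplies an $L^k$ bound by only a constant. Passing from the grid to the square costs $C/n$. Since $K\le\sqrt n$ and $h\ge n^{-1/7}$, (A.6) gives
$$e_{t+1}\le Ch^s+Cn^{-1/10}e_t .$$
Hence $e_5\le C(h^s+n^{-1/2})\le Ch^s$, which is the first bound.

This also gives
$$\sqrt K\,e_5\le C\{n^{1/4}(\log n/n)^{2/7}+1\}\le C .$$
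Apply (A.7) to the last two parts of the sample, with $\tilde R=\hat R_5$ and the bandwidth $\max\{n^{-1/(2s+2)},(C_0\tau/K)^{1/2}\}$. This gives the second bound.

**Lower bounds.** Throughout, $X$ is uniform and outcomes take the values $\pm1$.

*Step 1: the term $K^{-s/2}$.* Let the design be sharp. Choose a square on which $\nu$ has constant sign and is bounded away from zero. Split it into $m^2$ equal cells, with $m=\lceil2\sqrt{K+1}\rceil$.

For large $K$, each set $I_j\times\{d_j\}$ meets at most two open cells. At least half of the cells therefore meet none of these sets. Let $g\in\mathcal F$ be a sum of smooth non-negative bumps of height $cm^{-s}$, one in each such cell.

The models with $R=0$ and $R=g$ are observationally equivalent. Their ATEs differ by at least $cK^{-s/2}$, and hence so do their functions $\beta$ in sup norm.

*Step 2: a least favorable compliance behavior.* Fix $y\in(0,1)$ and a small $h$. Let $\phi(d)=\phi_0((d-y)/h)$, where $\phi_0$ is smooth and increases from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. Call cutoff $j$ *low* if $d_j\le y$, *high* if $d_j\ge y+h$, and *middle* otherwise.

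By Assumption 4(b), there is a constant $T_0$ such that any $T_0$ consecutive cutoffs include a low one and a high one. By separation, the indices of two middle cutoffs differ by more than $1/(\tau h)$. Put $m=\lfloor1/(2\tau h)\rfloor$, and take $h$ small enough that $m\ge T_0$.

Everyone starts at $d_0$. Low cutoffs belong to group $H=0$, and high cutoffs belong to group $H=1$. Types are generated as follows.

- At a cutoff belonging to her group, an individual moves to $d_j$ unless she is waiting.
- At a middle cutoff $j$, she moves to $d_j$ with probability $\phi(d_j)/2$ if $H=1$, and with probability $[1-\phi(d_j)]/2$ if $H=0$.
- After moving at a middle cutoff $j$, she draws an independent $W\in\{1,\dots,m\}$ with $\mathbb P[W>t]=G(t)=(1-t/m)_+^2$. She waits until the first cutoff of her group with index at least $j+W$, and moves there.

All waiting ends before the next middle cutoff, so at most a quarter of the population waits at any time. Thus there are no defiers, and $\pi_j\ge\sum_l\omega_{j,l}\ge1/4$ for every $j$.

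Consider a segment $I_i$ with $i\ge T_0$. Nobody remains at $d_0$. Low doses are occupied only by group $0$ and high doses only by group $1$, so the braces in (5) vanish at these doses.

At most one middle dose $d_j$ is occupied. Write $\varphi=\phi(d_j)$. The masses of groups $1$ and $0$ at this dose are $\varphi G_1/4$ and $(1-\varphi)G_0/4$. Here $G_H=G(t_H)$, and $t_H$ is the positive part of the index of the last cutoff of group $H$ up to $i$, minus $j$.

Since $|t_1-t_0|\le T_0$, we have $|\sqrt{G_1}-\sqrt{G_0}|\le T_0/m$. Therefore, for $x\in I_i$,
$$\mathbb E\big[\{\phi(D)-\mathbb P[H=1\mid X,D]\}^2\,\big|\,X=x\big]=\frac{\varphi^2(1-\varphi)^2(G_0-G_1)^2}{4[\varphi G_1+(1-\varphi)G_0]}\le\frac{(G_0-G_1)^2}{G_0+G_1}\le\frac{2T_0^2}{m^2}\le Ch^2,$$
with $0/0$ read as zero.

Generate outcomes by (4), with $\theta=0$ on $[0,c_{T_0}]$. The law of $(X,D)$ does not depend on $\theta$. A $\pm1$ variable with mean $a$ has Kullback–Leibler divergence at most $a^2$ from a fair coin. By (5), the divergence of the sample from the model with $\theta=0$ is at most
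$$Cnh^2\int\theta^2 . \tag{A.8}$$

*Step 3: the ATE.* Since $\nu\not\equiv0$, there are $y\in(0,1)$ and a smooth $\psi$ with compact support in $(0,1)$ such that
$$\iint\psi(x)\,\mathbb I\{d>y\}\,\nu\ne0 .$$
Take $h=n^{-1/(2s+2)}$ and $\theta=\epsilon h^s\psi$. For a small fixed $\epsilon$ and large $K$, the model belongs to $\mathcal P$ and $\theta$ vanishes on $[0,c_{T_0}]$.

As $h\to0$, $\phi$ converges boundedly to $\mathbb I\{d>y\}$, so $|\mu|\ge ch^s$. The divergence (A.8) is at most $C\epsilon^2$. Le Cam's two-point bound (Tsybakov, 2009, Theorem 2.2) gives the rate $n^{-s/(2s+2)}$.

*Step 4: the function.* Take $y=1/2$ and $h=(\log n/n)^{1/(2s+3)}$. Let $\theta_1,\dots,\theta_N$ be smooth bumps of height $\epsilon h^s$ and width $h$, with disjoint supports in $[1/4,3/4]$ and $N\ge c/h$.

For small $\epsilon$ these models belong to $\mathcal P$. Their functions $\beta(\cdot,0,1)=\theta_a$ are at distance $\epsilon h^s$ from each other and from zero. The divergence (A.8) is at most $C\epsilon^2\log n\le(\log N)/10$. Fano's method (Tsybakov, 2009, Theorem 2.5) gives the rate $(\log n/n)^{s/(2s+3)}$. □

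### A.6 Proof of Theorem 6

**Part (a).** Let $\hat p_j$ be the fraction of the sample in $I_j$. With probability tending to one, all $\hat p_j$ lie in $[c/K,C/K]$. Condition on segment memberships in this event, and put
$$\|g\|_A^2=\sum_j\hat p_j(A_jg)^2 .$$
By Markov's inequality for polynomials, (A.4) applies to every $g\in\mathcal G$. The Cauchy–Schwarz inequality then gives
$$\sum_S\|g\|_S^2\le\zeta^2\|g\|_A^2,\quad\text{where }\zeta^2=C\tau^2h^{-3},\qquad\text{and}\qquad|\mu(g)|\le\frac{C\tau}{h}\|g\|_A . \tag{A.9}$$
Piecewise Lagrange interpolation gives $R_h\in\mathcal G$ with $\|R-R_h\|_\infty\le Ch^s$.

The estimator does not depend on the basis of $\mathcal G$. Choose a basis $\mathbf b$ that is orthonormal for $\|\cdot\|_A$. By (A.9), $|\mathbf b(x,d)|\le\zeta$.

Let $\mathbf A$ and $\hat{\mathbf A}$ be the matrices with rows $\hat p_j^{1/2}A_j\mathbf b'$ and $\hat p_j^{1/2}\hat A_j\mathbf b'$. Then $\mathbf A'\mathbf A$ is the identity, and
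$$\mathbb E\|\hat{\mathbf A}-\mathbf A\|_F^2\le(K+1)\zeta^2/n\to0 .$$
Let $\mathbf e$ and $\mathbf r$ be the vectors with entries $\hat p_j^{1/2}\hat A_j(Y-R)$ and $\hat p_j^{1/2}\hat A_j(R-R_h)$. Then $|\mathbf e|=O_P(\sqrt{K/n})$ and $|\mathbf r|\le Ch^s$.

Put
$$\mathbf v=\mu(\mathbf b),\qquad \mathbf a=\mathbf A\mathbf v,\qquad \hat{\mathbf a}=\hat{\mathbf A}(\hat{\mathbf A}'\hat{\mathbf A})^{-1}\mathbf v .$$
We have $|\mathbf a|=|\mathbf v|=\sup_{g\in\mathcal G}|\mu(g)|/\|g\|_A$. This is at most $C\tau/h$ by (A.9). It is at least $c$, as is seen by interpolating a fixed smooth function with non-zero $\mu$. Also $|\hat{\mathbf a}-\mathbf a|=|\mathbf v|\,O_P(\zeta\sqrt{K/n})$. Consequently,
$$\hat\mu-\mu=\hat{\mathbf a}'(\mathbf e+\mathbf r)+\mu(R_h-R)=\mathbf a'\mathbf e+|\mathbf v|\,O_P(\zeta K/n+h^s)=\mathbf a'\mathbf e+o_P(|\mathbf v|/\sqrt n).$$

The term $\mathbf a'\mathbf e$ is a sum of $n$ independent centered variables, each bounded by $C|\mathbf v|\sqrt K/n$. Its variance is
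$$V=n^{-1}\sum_ja_j^2\sigma_j^2\asymp|\mathbf v|^2/n,\qquad\text{where }\sigma_j^2=A_j[(Y-R)^2].$$
Since $K/n\to0$, the Lindeberg condition holds.

Finally, $\hat V=n^{-1}\sum_j\hat a_j^2\hat\sigma_j^2$, with $\hat\sigma_j^2=\hat A_j[(Y-\hat R)^2]$. We have
$$\|\hat R-R\|_\infty\le\zeta\,O_P(|\mathbf e|+|\mathbf r|)+Ch^s=o_P(1).$$
Hoeffding's inequality and a union bound then give $\max_j|\hat\sigma_j^2-\sigma_j^2|=o_P(1)$. Hence $\hat V/V\to1$ in probability.

**Part (b).** It suffices to show that $|\mu(g)|\le C\|g\|_A$ on $\mathcal G$.

Suppose flows are well mixed. Put $g^\circ(x,d)=g(x,d)-\int g(x,t)\,dt$. Then $g^\circ\in\mathcal G$, $\mu(g^\circ)=\mu(g)$ and $J_jg^\circ=J_jg$. Equivalence of norms for polynomials gives $\sum_S\|g^\circ\|_S^2\le Ch^{-2}\|g^\circ\|_2^2$.

Apply Lemma A.1 to $g^\circ$ on the closure of each strip, add the results, and use (3):
$$\gamma\|g^\circ\|_2^2\le2\gamma^{-1/2}\|g^\circ\|_2\Big(\frac1K\sum_j(J_jg)^2\Big)^{1/2}+\frac{C}{Kh^2}\|g^\circ\|_2^2 .$$
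The last term is absorbed because $Kh^2\to\infty$. By (A.1) and (A.9),
$$\frac1K\sum_j(J_jg)^2\le C\|g\|_A^2+\frac{C}{K^2h}\sum_S\|g\|_S^2\le C\Big(1+\frac{\tau^2}{K^2h^4}\Big)\|g\|_A^2\le C\|g\|_A^2 .$$
Thus $|\mu(g)|\le C\|g^\circ\|_2\le C\|g\|_A$.

Suppose instead that the design is sharp and $\tau$ is bounded. Each strip-bin rectangle contains a square of side $ch$ on which $g$ has constant sign and $|g|$ is at least half of its maximum over the rectangle. By Assumption 4(b), that square contains at least $cKh^2$ of the sets $I_j\times\{d_j\}$. Summing over rectangles gives $\|g\|_2\le C\|g\|_A$.

**Part (c).** First consider Assumption 4(b). An interval of length $\tau/T$ contains a cell of the grid of mesh $\tau/(2T)$. A given run of $T$ doses misses a given cell with probability at most $e^{-\tau/2}=K^{-4}$. There are at most $CK^3$ pairs of a run and a cell, so the assumption holds with probability tending to one.

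Next consider the subspace of $\mathcal G$ that appears in (3), and the two quadratic forms
$$\frac1K\sum_jg(c_j,d_j)^2\qquad\text{and}\qquad\frac1K\sum_{j\text{ even}}[g(c_j,d_j)-g(c_j,d_{j-1})]^2 .$$
Each is a sum of independent positive semi-definite forms, of norm at most $C/(Kh^2)$ relative to $\|g\|_2^2$. Their expectations are Riemann sums of the piecewise polynomial $x\mapsto\int g(x,d)^2\,dd$. Since $Kh\to\infty$, both expectations lie between $c\|g\|_2^2$ and $C\|g\|_2^2$.

By the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1), the forms themselves obey such bounds, except with probability at most $Ch^{-2}e^{-cKh^2}$. This tends to zero because $Kh^2/\log K\to\infty$. Finally,
$$\mathcal E_j(g)\ge\omega_{j,j-1}[g(c_j,d_j)-g(c_j,d_{j-1})]^2,$$
which gives (3). □
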